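\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bD}{\mathbf D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cW}{\mathcal W}
\newcommand{\one}{\mathbf 1}
\newcommand{\TI}{T_{\mathrm I}}
\newcommand{\mI}{m_{\mathrm I}}
\DeclareMathOperator{\size}{size}
\DeclareMathOperator{\dist}{dist}

\title[Iterated trilinear Fourier integrals]{A short proof of the $L^p$ estimates for iterated trilinear Fourier integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Jung's $L^p$ estimates for trilinear multipliers with symbol $m_1(\xi_1,\xi_2)m_2(\xi_2,\xi_3)$, where each factor is singular along the diagonal. The only results we quote are the classical maximal and Littlewood--Paley inequalities. In particular, the biest theorem of Muscalu, Tao and Thiele is obtained as a special case and is not used. The argument also enlarges the range of exponents.
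\end{abstract}

\maketitle

\section{Background}

A bounded function $m$ on $\R^2$ defines the bilinear operator
\[
B_m(f_1,f_2)(x)=\int_{\R^2}m(\xi_1,\xi_2)\widehat f_1(\xi_1)\widehat f_2(\xi_2)e^{2\pi ix(\xi_1+\xi_2)}\,d\xi .
\]
Coifman and Meyer \cite{CM} proved estimates of H\"older type for $B_m$ when $m$ is a Mikhlin symbol, singular only at the origin. Here we are concerned with symbols that are singular along a line:
\begin{equation}\label{symbol}
|\partial^\gamma m(\xi_1,\xi_2)|\le|\xi_1-\xi_2|^{-|\gamma|},\qquad |\gamma|\le N_0 .
\end{equation}
The basic example $m=\one_{\xi_1<\xi_2}$ gives the bilinear Hilbert transform, which was estimated by Lacey and Thiele \cite{LT1,LT2}. Their theorem was extended to the whole class in \cite{GN,MTT1}.

\begin{theorem}\label{bht}
Let $1<p_1,p_2\le\infty$ and $0<1/p=1/p_1+1/p_2<3/2$. If $m$ satisfies \eqref{symbol} with $N_0$ large enough, then $B_m$ maps $L^{p_1}\times L^{p_2}$ to $L^p$.
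\end{theorem}

Muscalu, Tao and Thiele \cite{MTT2,MTT3} went on to estimate the \emph{biest}, the trilinear operator with symbol $\one_{\xi_1<\xi_2}\one_{\xi_2<\xi_3}$, which arises in eigenfunction expansions. Jung \cite{J} replaced the two characteristic functions by arbitrary symbols satisfying \eqref{symbol}. Longer iterations are treated in \cite{MTT4}, and an anisotropic variant in \cite{BBL}. We shall use none of these results.

\section{Statement of Results}

For $m_1,m_2$ satisfying \eqref{symbol}, let
\[
T_{m_1m_2}(f_1,f_2,f_3)(x)=\int_{\R^3}m_1(\xi_1,\xi_2)m_2(\xi_2,\xi_3)\prod_{i=1}^3\widehat f_i(\xi_i)e^{2\pi ix\xi_i}\,d\xi .
\]
Throughout, $1<p_1,p_2,p_3\le\infty$, $\alpha_i=1/p_i$ and $1/p=\alpha_1+\alpha_2+\alpha_3$.

\begin{theorem}\label{main}
Suppose that
\begin{equation}\label{range}
0<\alpha_1+\alpha_2<\tfrac32,\qquad 0<\alpha_2+\alpha_3<\tfrac32 .
\end{equation}
There are $N_0$ and $C$, depending only on the exponents, such that for all $m_1,m_2$ satisfying \eqref{symbol} and all Schwartz functions $f_i$,
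\[
\|T_{m_1m_2}(f_1,f_2,f_3)\|_p\le C\|f_1\|_{p_1}\|f_2\|_{p_2}\|f_3\|_{p_3}.
\]
\end{theorem}

This contains the main theorem of \cite{J}, which assumes $(\alpha_1,\alpha_2,\alpha_3,1-1/p)\in\bD'\cap\bD''$. There $\bD'$ is the interior of the convex hull of
\[
(1,\tfrac12,1,-\tfrac32),\qquad(1,-\tfrac12,0,\tfrac12),\qquad(\tfrac12,-\tfrac12,0,1)
\]
and of the points obtained by exchanging the first two coordinates, the last two, or both. The set $\bD''$ is obtained from $\bD'$ by exchanging the first and third coordinates. Every vertex of $\bD'$ has $0\le\alpha_1+\alpha_2\le3/2$, so \eqref{range} holds on $\bD'\cap\bD''$. The range \eqref{range} is strictly larger: the vertices also satisfy $2\alpha_1-\alpha_2+2\alpha_3\le7/2$, which fails for $p_1=p_3=10/9$, $p_2=\infty$.

The proof in \cite{J} splits frequency space into three regions and quotes \cite{MTT1} for the middle one. In the other two it uses a Taylor expansion. The leading term is referred to \cite{MTT3}, while the higher terms and the remainder need separate arguments. The result is then interpolated from the vertices of the two polytopes. We make three simplifications.

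\begin{enumerate}
\item Two regions suffice. A Fourier series in the \emph{difference of two scales}, formula \eqref{trick}, reduces each of them to a single model form. No Taylor terms or remainder appear.
\item The model pairs two bilinear sums under the constraint that one scale is smaller than the other. By selecting trees far apart, we remove this constraint at the cost of an error that can be absorbed (Lemma \ref{energyG}). This short argument replaces the energy estimates for the inner sum in \cite{MTT3} and \cite{J}.
\item One exceptional set gives the weak type at every exponent, so there are no vertices or cases to consider.
\end{enumerate}

The framework of tiles and trees is that of \cite{F,LT1,LT2,MTT3}. The idea of replacing the constraint on scales by a fixed set of tiles is from \cite{MTT2,MTT3}; see also the Bessel inequality in \cite{MTT4}. Separating trees by a small power of a parameter to suppress tails goes back to \cite{F,LT1}. Lemma \ref{holder} is a form of the outer H\"older inequality of Do and Thiele \cite{DT}, and Lemma \ref{energyF}(ii) is a version of the embedding of Di Plinio and Ou \cite{DO}. Sorting tiles by local averages is as in Benea and Muscalu \cite{BM}.

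We prove everything we need except the following classical facts \cite{S}. The Hardy--Littlewood maximal operator $M$ is of weak type $(1,1)$ and bounded on $L^s$ for $1<s<\infty$. If $\Delta_j$ has symbol $\zeta(2^{-j}\xi)$ with $\zeta\in C_c^\infty(\R\setminus\{0\})$, then the Fefferman--Stein and Littlewood--Paley inequalities give
\begin{equation}\label{LP}
\Big\|\Big(\sum_{j\in\Z}(M\Delta_jf)^2\Big)^{1/2}\Big\|_s\lesssim\|f\|_s,\qquad1<s<\infty .
\end{equation}

\section{Weak-type Interpolation}

Fix $\psi\in C_c^\infty(-\frac32,\frac32)$ with $\psi(u)+\psi(1/u)=1$ for $u\ne0$. Let $\TI$ be the operator with symbol
\[
\mI=m_1(\xi_1,\xi_2)\,m_2(\xi_2,\xi_3)\,\psi\Big(\frac{\xi_1-\xi_2}{\xi_2-\xi_3}\Big).
\]
The symbol $m_1m_2-\mI$ has the same form with $\xi_1$ and $\xi_3$ exchanged. It is therefore enough to estimate $\TI$ under the first condition in \eqref{range}.

We may assume that $m_1$ and $m_2$ have compact support away from the diagonal, as long as our bounds do not depend on the support. Indeed, we can multiply them by finite partial sums of the Whitney partition of Section 4 and use Fatou's lemma. Then $\TI$ has an integrable kernel and acts on bounded functions.

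\begin{theorem}\label{weak}
Let $0<\alpha_1+\alpha_2<3/2$. Let $f_1,f_2,f_3$ be bounded with $\|f_i\|_{p_i}\le1$, and let $|E|=1$. There is $E'\subset E$ with $|E'|\ge1/2$ such that
\[
\Big|\int\TI(f_1,f_2,f_3)f_4\Big|\lesssim1\qquad\text{whenever }|f_4|\le\one_{E'} .
\]
\end{theorem}

Let us deduce Theorem \ref{main}. The class \eqref{symbol} is invariant under dilations, so for a set $E$ of any finite measure we get the bound $|E|^{1-1/p}$. Taking $E\subset\{|\TI|>\lambda\}$ shows that $\TI$ maps $L^{p_1}\times L^{p_2}\times L^{p_3}$ to $L^{p,\infty}$.

The Marcinkiewicz argument now gives the strong type. Let $\|f_i\|_{p_i}\le1$ and $t>0$. We leave $f_i$ alone if $p_i=\infty$. Otherwise, choose $q_i^+<p_i<q_i^-$ close to $p_i$, and put
\[
f_i^+=f_i\one_{\{|f_i|^{p_i}>t\}},\qquad f_i^-=f_i-f_i^+,\qquad h_i^\pm(t)=\int|t^{-1/p_i}f_i^\pm|^{q_i^\pm}.
\]
By Fubini's theorem, $\int_0^\infty h_i^\pm\,dt\lesssim1$. For each choice of signs, the weak type at the exponents $q_i^\pm$ bounds $|\{|\TI(f_1^\pm,f_2^\pm,f_3^\pm)|>t^{1/p}\}|$ by a constant times a weighted geometric mean of the $h_i^\pm(t)$, hence by a constant times their sum. Integrating in $t$ gives $\|\TI(f_1,f_2,f_3)\|_p\lesssim1$. It remains to prove Theorem \ref{weak}.

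\section{Discretization}

We write $\langle f,g\rangle=\int f\bar g$. For an interval $I$ with center $x_I$, let
\[
\chi_I(x)=\big(1+|x-x_I|^2/|I|^2\big)^{-1}.
\]
A \emph{wave packet} on $I$ is a function $\phi$ with $|\phi|\le C_N|I|^{-1}\chi_I^N$ for every $N$. Put $(v_0,v_1,v_2,v_3,v_4)=(-2,1,1,1,-3)$, and let $C_0$ be a large absolute constant.

\begin{definition}
Fix three indices in $\{0,\dots,4\}$, one of which is $0$. A \emph{tri-tile} $Q$ consists of a dyadic interval $I_Q$ and, for each of the three indices $l$, an interval
\[
\omega_Q^l=[c_Q^l-|I_Q|^{-1},\,c_Q^l+|I_Q|^{-1}]
\]
and a wave packet $\phi_Q^l$ on $I_Q$ with Fourier support in $v_l\,\omega_Q^l=\{v_l\xi:\xi\in\omega_Q^l\}$. A \emph{system} is a finite set $\bQ$ of tri-tiles such that:
\begin{enumerate}
\item[(a)] $20\le|I_Q|\,|c_Q^l-c_Q^{l'}|\le C_0$ for $l\ne l'$;
\item[(b)] for each $I$ and $\xi$, at most $C_0$ tri-tiles have $I_Q=I$ and $\xi\in\omega_Q^0$;
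\item[(c)] $|I_Q|<|I_{Q'}|$ implies $3C_0|I_Q|\le|I_{Q'}|$.
\end{enumerate}
We write $\cI(\bQ)=\{I_Q:Q\in\bQ\}$.
\end{definition}

Let $\bQ$ be a system with indices $0,1,2$, and $\bP$ a system with indices $0,3,4$. For $\bP'\subset\bP$ and $Q\in\bQ$, put
\[
B_{\bP'}=\sum_{P\in\bP'}|I_P|\,b_P\,\phi_P^0,\qquad b_P=\langle f_3,\phi_P^3\rangle\langle f_4,\phi_P^4\rangle,\qquad
G(Q)=\big\langle B_{\{P:\,|I_P|<|I_Q|\}},\phi_Q^0\big\rangle .
\]
The model form is
\[
\Lambda_{\bQ,\bP}=\sum_{Q\in\bQ}|I_Q|\,\langle f_1,\phi_Q^1\rangle\langle f_2,\phi_Q^2\rangle\,G(Q).
\]

\begin{theorem}\label{model}
Under the hypotheses of Theorem \ref{weak}, there is $E'\subset E$ with $|E'|\ge1/2$, independent of the systems, such that $|\Lambda_{\bQ,\bP}|\lesssim1$ whenever $|f_4|\le\one_{E'}$. The constant depends only on the exponents and on finitely many of the $C_N$.
\end{theorem}

The rest of this section deduces Theorem \ref{weak} from Theorem \ref{model}.

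For $D\ge2$, let $\cW_D$ be the set of squares $R$ with side $\ell_R\in2^\Z$ and center $(a_R,b_R)\in\frac12\ell_R\Z^2$ such that $D\ell_R\le|a_R-b_R|\le8D\ell_R$. The concentric squares of half the size cover the complement of the diagonal with bounded overlap. So there is a partition of unity $(\eta_R)_{R\in\cW_D}$ on that set, with $\eta_R$ supported in $R$ and $|\partial^\gamma\eta_R|\lesssim\ell_R^{-|\gamma|}$. Fix $\beta\in C_c^\infty(-1,1)$ equal to $1$ on $[-\frac12,\frac12]$, and let $\beta_\nu(y)=\beta(y)e^{\pi i\nu y}$.

\medskip\noindent\emph{Step 1: the second factor.}
Put $z=(\xi_1+\xi_2)/2$ and $u=\xi_1-\xi_2$. Regard $\widetilde m=m_2(\xi_2,\xi_3)\psi(u/(\xi_2-\xi_3))$ as a function of $(z,\xi_3,u)$. On its support $|u|\le\frac32|\xi_2-\xi_3|$, and $z-\xi_3=\xi_2-\xi_3+u/2$. Hence
\[
|z-\xi_3|\sim|\xi_2-\xi_3|,\qquad|u|\le6|z-\xi_3|,\qquad|\partial^\gamma\widetilde m|\lesssim|z-\xi_3|^{-|\gamma|}.
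\]
For $R'\in\cW_{120}$, the function $\eta_{R'}(z,\xi_3)\widetilde m$ is thus supported where $|u|\le L\ell_{R'}/2$, with $L=20000$. A Fourier series in all three variables gives
\[
\widetilde m=\sum_{\nu\in\Z^3}\sum_{R'}c_{R',\nu}\,\beta_{\nu_1}\Big(\frac{z-a_{R'}}{\ell_{R'}}\Big)\beta_{\nu_2}\Big(\frac{\xi_3-b_{R'}}{\ell_{R'}}\Big)\kappa\Big(\frac u{\ell_{R'}}\Big),
\]
where $\kappa(y)=\beta_{\nu_3}(y/L)$ and $|c_{R',\nu}|\lesssim(1+|\nu|)^{-N_0}$.

\medskip\noindent\emph{Step 2: separating the scales.}
Write $m_1=\sum_Rm_1\eta_R$ with $R\in\cW_{L+1}$. On $R$ we have $|u|\ge L\ell_R$, so $\eta_R\,\kappa(u/\ell_{R'})$ vanishes unless $\ell_{R'}=2^d\ell_R$ with $d\ge1$. For such $d$,
\begin{equation}\label{trick}
\kappa\Big(\frac u{\ell_{R'}}\Big)=1+\int_0^1e^{2\pi id\tau}\kappa_\tau\Big(\frac u{\ell_R}\Big)d\tau,\qquad
\kappa_\tau(y)=\sum_{j\ge1}e^{-2\pi ij\tau}\big(\kappa(2^{-j}y)-1\big).
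\end{equation}
Since $\kappa(0)=1$, the series converges geometrically. On bounded sets, the derivatives of $\kappa_\tau$ up to any order $N_1\ge1$ are $O((1+|\nu|)^{N_1})$. The point of \eqref{trick} is that $e^{2\pi id\tau}$ is a function of $R$ times a function of $R'$.

Now expand $m_1\eta_R$ and $m_1\eta_R\,\kappa_\tau(u/\ell_R)$ in Fourier series with index $\mu\in\Z^2$, and take $N_0=2N_1$. We find that $\mI$ is a superposition, over $\mu,\nu,\tau$ and with weights $O((1+|\mu|)^{-N_1}(1+|\nu|)^{-N_1})$, of symbols
\begin{equation}\label{tensor}
\sum_{\ell_R<\ell_{R'}}\epsilon_R\,\epsilon'_{R'}\,
\beta_{\mu_1}\Big(\frac{\xi_1-a_R}{\ell_R}\Big)\beta_{\mu_2}\Big(\frac{\xi_2-b_R}{\ell_R}\Big)
\beta_{\nu_1}\Big(\frac{z-a_{R'}}{\ell_{R'}}\Big)\beta_{\nu_2}\Big(\frac{\xi_3-b_{R'}}{\ell_{R'}}\Big),
\end{equation}
with $|\epsilon_R|,|\epsilon'_{R'}|\le1$. Only finitely many squares occur, and the kernels converge in $L^1(\R^3)$.

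\medskip\noindent\emph{Step 3: wave packets.}
Attach to $R$ one tri-tile $Q$ for each dyadic interval of length $1/(2\ell_R)$. Attach to $R'$ one tri-tile $P$ for each dyadic interval of length $1/(2\ell_{R'})$. Their centers are
\[
(c_Q^0,c_Q^1,c_Q^2)=\Big(\frac{a_R+b_R}2,a_R,b_R\Big),\qquad
(c_P^0,c_P^3,c_P^4)=\Big(a_{R'},b_{R'},\frac{2a_{R'}+b_{R'}}3\Big).
\]
Then (a) and (b) hold, and (c) holds after splitting each family into boundedly many parts.

Fix $R$ and $R'$. Let $\Pi_1,\Pi_2,\Pi_3$ be the multipliers given by the factors in \eqref{tensor} that depend on $\xi_1,\xi_2,\xi_3$ alone. Let $\Pi_4$ have symbol $\beta((-\xi/3-c_P^4)/(2\ell_{R'}))$, and put
\[
g=\Pi_1f_1\,\Pi_2f_2,\quad g'=\Pi_3f_3\,\Pi_4f_4,\quad
\widehat\varphi(\xi)=\beta\Big(\frac{\xi/2-c_Q^0}{2\ell_R}\Big),\quad
\widehat{\varphi'}(\xi)=\beta_{\nu_1}\Big(\frac{-\xi/2-c_P^0}{\ell_{R'}}\Big).
\]
We have $g=g*\varphi$, and the symbol of $\Pi_4$ equals $1$ at $-(2z+\xi_3)$ on the support of the $(R,R')$ term of \eqref{tensor}. So the contribution of this term to the quadrilinear form is $\epsilon_R\epsilon'_{R'}$ times
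\[
\int(g*\varphi)(g'*\varphi')=\iint g(y)\,g'(y')\,\big\langle\varphi'(\cdot-y'),\overline{\varphi(\cdot-y)}\big\rangle\,dy\,dy'.
\]
Write $y=x_{I_Q}+t|I_Q|$ and $y'=x_{I_P}+t'|I_P|$ with $|t|,|t'|\le\frac12$. Take $\phi_Q^0=\overline{\varphi(\cdot-y)}$ and $\phi_P^0=\varphi'(\cdot-y')$. The values $\Pi_if_i(y)$ for $i=1,2$ and $\Pi_if_i(y')$ for $i=3,4$ are inner products of $f_i$ with wave packets having the required Fourier supports. We absorb $\epsilon_R$ and $\epsilon'_{R'}$ into these packets.

Since $\ell_R<\ell_{R'}$ means $|I_P|<|I_Q|$, the form with symbol \eqref{tensor} is an average over $t,t'$ of boundedly many forms $\Lambda_{\bQ,\bP}$. The sums over intervals converge absolutely, so finite systems suffice. Each $C_N$ grows polynomially in $\mu$ and $\nu$. By multilinearity in the packets, so does the bound from Theorem \ref{model}, with a degree that depends only on the exponents. Taking $N_1$ large proves Theorem \ref{weak}.

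\section{Tile Norms and Basic Estimates}

In this section $\bQ$ is any system and $l$ is one of its indices. The letter $N$ denotes an arbitrary positive integer, on which constants may depend. We use the averages
\[
[f]_{I,r}=\Big(\frac1{|I|}\int|f|^r\chi_I^k\Big)^{1/r},\qquad[f]_{I,\infty}=\|f\|_\infty,
\]
where $k$ is a large integer to be fixed in Section 7. Up to constants, they increase with $r$.

If $|I|\le|J|$, then $\chi_I\chi_J\le2\chi_J(x_I)$ and $\chi_I\,\chi_J(x_I)\le2\chi_J$. Hence, for $r\ge1$ and wave packets $\phi$ on $I$ and $\phi'$ on $J$,
\begin{equation}\label{compare}
[f]_{I,r}\lesssim\frac{|J|}{|I|}\chi_J(x_I)^{-k}[f]_{J,r},\qquad
|I|\,|\langle\phi,\phi'\rangle|\lesssim\frac1{|J|}\int_I\chi_J^N .
\end{equation}
If $I\subset J$, then $\chi_J^{-N}\phi$ is again a wave packet on $I$. Its Fourier support is no larger, because $\chi_J^{-N}$ is a polynomial. So in any estimate for coefficients $\langle f,\phi_Q^l\rangle$ with all $I_Q\subset J$, we may replace $f$ by $f\chi_J^N$ on the right-hand side. We call this \emph{localization}.

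\begin{definition}
A \emph{tree} with top $(I_T,\xi_T)$, where $I_T$ is dyadic and $\xi_T\in\R$, is a set $T\subset\bQ$ such that
\[
I_Q\subset I_T,\qquad|c_Q^0-\xi_T|\le2C_0/|I_Q|\qquad\text{for all }Q\in T .
\]
Its \emph{length} is $|I_T|$. It is \emph{$l$-lacunary} if $c_Q^l-\xi_T\ge10/|I_Q|$ for all $Q\in T$ (an \emph{upper} tree), or $\xi_T-c_Q^l\ge10/|I_Q|$ for all $Q\in T$ (a \emph{lower} tree). For a function $F$ on $\bQ$ and $\bQ'\subset\bQ$, let
\[
\size_l(F;\bQ')=\sup_T\Big(\frac1{|I_T|}\sum_{Q\in T}|I_Q||F(Q)|^2\Big)^{1/2},
\]
where $T\subset\bQ'$ ranges over $l$-lacunary trees. We omit $\bQ'$ when $\bQ'=\bQ$. For $t>0$, let $F^*(t)$ be the least value of $\size_l(F;\bQ\setminus U)$, where $U$ ranges over unions of trees of total length at most $t$.
\end{definition}

The decreasing function $F^*$ takes the place of the usual energy. We record some immediate facts.
\begin{itemize}
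\item In the definition of size we may require $I_T\in\cI(\bQ')$, by splitting $T$ according to its maximal intervals.
\item A single tri-tile is a lacunary tree, so $|F(Q)|\le\size_l(F;\bQ')$ for $Q\in\bQ'$.
\item By (b), a tree has $O(1)$ tri-tiles with any given interval.
\item By (a), a tree splits into $O(1)$ trees, each lacunary for two of the three indices.
\end{itemize}

Write $Q\prec Q'$ if $|I_Q|<|I_{Q'}|$ and some interval of length at most $2/|I_Q|$ meets both $\omega_Q^l$ and $\omega_{Q'}^l$. Then $|c_Q^l-c_{Q'}^l|\le4/|I_Q|$. If $Q'$ lies in a tree $T'$, then $|c_{Q'}^l-\xi_{T'}|\le3C_0/|I_{Q'}|\le1/|I_Q|$ by (a) and (c). Thus
\begin{equation}\label{close}
Q\prec Q'\in T'\quad\Longrightarrow\quad|c_Q^l-\xi_{T'}|\le5/|I_Q| .
\end{equation}

\begin{lemma}\label{holder}
Let $F_l$ be a function on $\bQ$ for each of the three indices $l$, and define $F_l^*$ using $\size_l$. Then
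\[
\sum_{Q\in\bQ}|I_Q|\prod_l|F_l(Q)|\lesssim\int_0^\infty\prod_lF_l^*(t)\,dt .
\]
\end{lemma}

\begin{proof}
On a tree $T$, use the Cauchy--Schwarz inequality in two lacunary indices and the supremum in the third. This bounds the sum over $T$ by $C|I_T|\prod_l\size_l(F_l;T)$.

For $j\in\Z$, let $U_j$ be a union of trees of total length at most $3\cdot2^j$, outside of which each $F_l$ has size at most $F_l^*(2^j)$. The set $U_j$ is empty for very negative $j$, and we may take $U_j=\bQ$ for large $j$. The sum over $U_j\setminus U_{j-1}$ is $\lesssim2^j\prod_lF_l^*(2^{j-1})$. Now sum in $j$.
\end{proof}

Let $S_TF=(\sum_{Q\in T}|F(Q)|^2\one_{I_Q})^{1/2}$.

\begin{lemma}\label{size}
Let $1<s<\infty$.
\begin{enumerate}
\item[(i)] If $\|S_TF\|_s\le\sigma|I_T|^{1/s}$ for all $l$-lacunary trees with $I_T\in\cI(\bQ)$, then $\size_l(F)\le3\sigma$.
\item[(ii)] If $F(Q)=\langle f,\phi_Q^l\rangle$, then $\|S_TF\|_s\lesssim\|f\chi_{I_T}^N\|_s$ for every $l$-lacunary tree. Consequently $\size_l(F)\lesssim\max_{I\in\cI(\bQ)}[f]_{I,s}$.
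\end{enumerate}
\end{lemma}

\begin{proof}
(i) This is the John--Nirenberg argument. Let $T$ attain $\Sigma=\size_l(F)$, with $I_T\in\cI(\bQ)$. The set $U=\{S_TF>2\sigma\}$ has measure at most $|I_T|/2$. The tri-tiles with $I_Q\subset U$, grouped under their maximal intervals, contribute at most $\Sigma^2|U|$ to $\sum_T|I_Q||F(Q)|^2$. The square function of the others is at most $2\sigma$ everywhere, since the smallest of their intervals through a given point is not contained in $U$. Hence $\Sigma^2\le\Sigma^2/2+4\sigma^2$.

(ii) After a modulation we may assume $\xi_T=0$. Then $\phi_Q^l$ has Fourier support in $\{9\le|I_Q||\xi|\le12C_0\}$. With a suitable $\zeta$ and $2^j=1/|I_Q|$, we get $|F(Q)|=|\langle\Delta_jf,\phi_Q^l\rangle|\lesssim M\Delta_jf$ on $I_Q$. Now use \eqref{LP}, localization and (i).
\end{proof}

\medskip\noindent\emph{Selection of trees.}
Suppose that $\size_l(F;\bQ')\le2\lambda$, and let $K\ge1$. Consider the upper $l$-lacunary trees $T\subset\bQ'$ with
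\[
I_T\in\cI(\bQ),\qquad\sum_{Q\in T}|I_Q||F(Q)|^2\ge\lambda^2|I_T| .
\]
Select one with $\xi_T$ maximal; the possible values of $\xi_T$ form a compact set. Delete from $\bQ'$ all trees with top $(J,\xi_T)$, where $|J|=|I_T|$ and $\dist(J,I_T)\le3K|I_T|$. Repeat for as long as possible. Then run a second round with lower trees and $\xi_T$ minimal. On what remains, $F$ has size at most $\lambda$.

The two rounds are symmetric, so we discuss only the first. Let $\bQ^*$ be the disjoint union of the selected trees, and let $X$ be their total length. The deleted tri-tiles are covered by trees of total length $O(KX)$. Also
\begin{equation}\label{selected}
\lambda^2X\le\sum_{Q\in\bQ^*}|I_Q||F(Q)|^2\le4\lambda^2X,\qquad|F|\le2\lambda\ \text{ on }\bQ^* .
\end{equation}
Put $h=\sum_{Q\in\bQ^*}|I_Q|F(Q)\phi_Q^l$.

\begin{lemma}\label{tails}
\textup{(i)} Let $Q'$ belong to a selected tree $T'$. Let $\phi$ be a wave packet on $I$ with Fourier support in $v_l\omega$, where $\omega$ is an interval of length $2/|I|$ that meets $\omega_{Q'}^l$. Suppose that $|I|\le|I_{Q'}|$ and $\dist(I,I_{T'})\le K|I_{T'}|$. Then
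\[
\sum_{Q\in\bQ^*:\ |I_Q|\le|I|,\ |I_Q|<|I_{Q'}|}|I_Q|\,|\langle\phi,\phi_Q^l\rangle|\lesssim\Big(\frac{K|I_{T'}|}{|I|}\Big)^{-N}.
\]
\textup{(ii)} $\|h\|_2^2\lesssim\lambda^2X$. The constants do not depend on $K$.
\end{lemma}

\begin{proof}
We first claim that, for selected trees $T$ and $T'$,
\begin{equation}\label{separated}
Q\in T,\quad Q'\in T',\quad Q\prec Q'\quad\Longrightarrow\quad\dist(I_Q,I_{T'})>3K|I_{T'}| .
\end{equation}
By \eqref{close}, $\xi_{T'}\ge c_Q^l-5/|I_Q|>\xi_T$, so $T'$ was selected before $T$. By \eqref{close} and (a), $|c_Q^0-\xi_{T'}|\le2C_0/|I_Q|$. Since $Q$ was not deleted along with $T'$, the claim follows.

(i) Only those $Q$ with $\omega_Q^l\cap\omega\ne\emptyset$ contribute. They satisfy $Q\prec Q'$, so $\dist(I_Q,I)\ge K|I_{T'}|$ by \eqref{separated}. Any two of them with different lengths are related by $\prec$, so their intervals are disjoint. By (a) and (b), their intervals therefore have bounded overlap. By \eqref{compare}, the sum is at most a constant times $|I|^{-1}\int_{\dist(x,I)\ge K|I_{T'}|}\chi_I^N$, which gives (i).

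(ii) Expand $\|h\|_2^2$ as a sum over pairs $Q,Q'$. For pairs of equal length, use $2|F(Q)F(Q')|\le|F(Q)|^2+|F(Q')|^2$. By (a), (b) and \eqref{compare}, these pairs contribute $\lesssim\sum_{\bQ^*}|I_Q||F(Q)|^2\lesssim\lambda^2X$. By (i) with $\phi=\phi_{Q'}^l$, the other pairs contribute
\[
\lesssim\lambda^2\sum_{T'}\sum_{Q'\in T'}|I_{Q'}|\frac{|I_{Q'}|}{|I_{T'}|}\lesssim\lambda^2X .\qedhere
\]
\end{proof}

\begin{lemma}\label{energyF}
Let $F(Q)=\langle f,\phi_Q^l\rangle$.
\begin{enumerate}
\item[(i)] $F^*(t)\lesssim t^{-1/2}\|f\|_2$.
\item[(ii)] Let $1<r\le\infty$ and $0<\theta<\min(\frac12,1-\frac1r)$. Suppose that $[f]_{I,r}\le\delta$ for all $I\in\cI(\bQ)$, and that the union of these intervals has measure at most $V$. Then $F^*(t)\lesssim\delta\,(V/t)^\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Select trees with $K=1$. Then $\lambda^2X\le\langle f,h\rangle\lesssim\|f\|_2\lambda X^{1/2}$, so $X\lesssim\lambda^{-2}\|f\|_2^2$. Start from a large $\lambda$ and halve it repeatedly. The size drops to $\lambda$ after deleting trees of total length $O(\lambda^{-2}\|f\|_2^2)$.

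(ii) We may assume $\delta=1$ and $r\le2$. For $t\le V$ the claim follows from Lemma \ref{size}(ii). For $t>V$, put
\[
A=(t/V)^{1/r},\qquad f'=f\one_{\{|f|\le A\}},\qquad f''=f-f',\qquad 1/s=\theta+1/r .
\]
Then $[f'']_{I,s}\le A^{1-r/s}=(V/t)^\theta$, which bounds the size of the coefficients of $f''$. Also $[f']_{I,2}\le A^{1-r/2}$. For each maximal $J\in\cI(\bQ)$, apply (i) and localization to the tri-tiles with $I_Q\subset J$, allowing total length $t|J|/V$. After these deletions, the coefficients of $f'$ have size
\[
\lesssim A^{1-r/2}(V/t)^{1/2}=(V/t)^{1-1/r}\le(V/t)^\theta .\qedhere
\]
\end{proof}

\section{Size and Energy of the Truncated Sum}

We return to the two systems $\bQ,\bP$ and the function $G$, and take $l=0$. Fix $r_3,r_4,s\in(1,\infty)$ with $1/r_3+1/r_4=1/s$, and let $\sigma(I)=[f_3]_{I,r_3}[f_4]_{I,r_4}$. In this section we assume that
\begin{equation}\label{assume}
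\sigma(I)\le\sigma\quad\text{for all }I\in\cI(\bQ),\qquad\|B_{\bP'}\|_2\lesssim1\quad\text{for all }\bP'\subset\bP .
\end{equation}
We begin with the usual paraproduct estimate.

\begin{lemma}\label{para}
Let $J$ be dyadic, $\xi\in\R$ and $d\ge0$. Suppose that every $P\in\bP'$ satisfies $|I_P|\le|J|$, $|c_P^0-\xi|\le2C_0/|I_P|$ and $\dist(I_P,J)\ge d|J|$. Then
\[
\|\chi_J^{N+2k}B_{\bP'}\|_s\lesssim(1+d)^{-N}\sigma(J)|J|^{1/s}.
\]
\end{lemma}

\begin{proof}
Split $\bP'$ into trees $T$ with tops $(J',\xi)$, where $|J'|=|J|$. For each of them,
\[
|\langle B_T,g\rangle|\le\int\sum_{P\in T}|\langle f_3,\phi_P^3\rangle\langle f_4,\phi_P^4\rangle\langle g,\phi_P^0\rangle|\one_{I_P}.
\]
On a subtree that is lacunary for two indices, the integrand is controlled by two square functions times the maximal function of the third function. Lemma \ref{size}(ii) and H\"older's inequality give $\|B_T\|_s\lesssim\|f_3\|_{r_3}\|f_4\|_{r_4}$. Localizing all three packets and using \eqref{compare}, we obtain
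\[
\|\chi_{J'}^{-N-2k}B_T\|_s\lesssim\sigma(J')|J|^{1/s}\lesssim\chi_J(x_{J'})^{-2k}\sigma(J)|J|^{1/s}.
\]
Now use $\chi_J\le2\chi_J(x_{J'})\chi_{J'}^{-1}$, and sum $\chi_J(x_{J'})^N$ over the $J'$ with $|x_{J'}-x_J|\ge d|J|$.
\end{proof}

Write $P<Q$ if $|I_P|<|I_Q|$ and $\omega_P^0\cap\omega_Q^0\ne\emptyset$. Then $G(Q)=\langle B_{\{P<Q\}},\phi_Q^0\rangle$. Moreover, for a tree $T\subset\bQ$,
\begin{equation}\label{below}
P<Q\in T\quad\Longrightarrow\quad|c_P^0-\xi_T|\le\frac2{|I_P|}+\frac{2C_0}{|I_Q|}\le\frac{2C_0}{|I_P|}.
\end{equation}

\begin{lemma}\label{sizeG}
$\size_0(G)\lesssim\sigma$.
\end{lemma}

\begin{proof}
Let $T$ be $0$-lacunary with $I_T\in\cI(\bQ)$. Let $\bP'$ be the set of $P$ such that $P<Q'$ for some $Q'\in T$. Suppose that such a $P$ and some $Q\in T$ have $\omega_P^0\cap\omega_Q^0\ne\emptyset$ and $|I_Q|\le|I_P|$. Then $Q\prec Q'$, and \eqref{close} contradicts lacunarity. Hence $G(Q)=\langle B_{\bP'},\phi_Q^0\rangle$ for all $Q\in T$.

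By Lemma \ref{size}(ii), \eqref{below} and Lemma \ref{para}, we have $\|S_TG\|_s\lesssim\sigma|I_T|^{1/s}$. Now apply Lemma \ref{size}(i).
\end{proof}

The next lemma is the main step. On all the selected trees at once, $G$ nearly agrees with the coefficients of a single function in $L^2$.

\begin{lemma}\label{energyG}
For $0<\theta<\frac12$, we have $G^*(t)\lesssim\sigma\min\big(1,(\sigma^2t)^{-\theta}\big)$.
\end{lemma}

\begin{proof}
Suppose that $\size_0(G;\bQ')\le2\lambda\lesssim\sigma$. Select trees for $F=G$, with a parameter $K$ to be chosen. Let $\bP'$ be the set of $P$ for which there are a selected tree $T'$ and $Q'\in T'$ with
\begin{equation}\label{witness}
P<Q',\qquad\dist(I_P,I_{T'})\le K|I_{T'}| .
\end{equation}
For $Q\in\bQ^*$ we have $G(Q)=\langle B_{\bP'},\phi_Q^0\rangle+e_1(Q)-e_2(Q)$, where
\[
e_1(Q)=\langle B_{\{P<Q\}\setminus\bP'},\phi_Q^0\rangle,\qquad
e_2(Q)=\sum_{P\in\bP':\ |I_P|\ge|I_Q|}|I_P|\,b_P\,\langle\phi_P^0,\phi_Q^0\rangle .
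\]
We claim that
\begin{equation}\label{errors}
\sum_{Q\in\bQ^*}|I_Q|\big(|e_1(Q)|+|e_2(Q)|\big)\lesssim\sigma K^{-N}X .
\end{equation}

Let $Q$ lie in the selected tree $T$. Every $P$ in $e_1(Q)$ has $\dist(I_P,I_T)>K|I_T|$. By \eqref{below}, Lemma \ref{para} applies with $J=I_Q$ and $d=K|I_T|/|I_Q|$. With H\"older's inequality it gives
\[
|e_1(Q)|\lesssim\sigma\,(K|I_T|/|I_Q|)^{-N}.
\]
Multiplying by $|I_Q|$ and summing over $Q\in T$ gives $O(\sigma K^{-N}|I_T|)$, as required.

For $e_2$, assign to each $P\in\bP'$ one pair $(Q',T')$ as in \eqref{witness}, and put $u=K|I_{T'}|/|I_P|$. By \eqref{compare} and Lemma \ref{tails}(i),
\[
|b_P|\lesssim\sigma(I_P)\lesssim u^{4k}\sigma,\qquad
\sum_{Q\in\bQ^*:\ |I_Q|\le|I_P|}|I_Q|\,|\langle\phi_P^0,\phi_Q^0\rangle|\lesssim u^{-N-4k-1}.
\]
By \eqref{below}, \eqref{witness} and (b), the $P$ of a given length that are assigned to $T'$ have $\sum|I_P|\lesssim K|I_{T'}|$. Summing over lengths, we see that $T'$ contributes $O(\sigma K^{-N}|I_{T'}|)$. This proves \eqref{errors}.

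Multiply the decomposition of $G(Q)$ by $|I_Q|\overline{G(Q)}$ and sum over $\bQ^*$. By \eqref{selected}, \eqref{assume}, \eqref{errors} and Lemma \ref{tails}(ii),
\[
\lambda^2X\lesssim|\langle B_{\bP'},h\rangle|+\lambda\sigma K^{-N}X\lesssim\lambda X^{1/2}+\lambda\sigma K^{-N}X .
\]
Take $K=1+(C\sigma/\lambda)^{1/N}$ with $C$ large. The last term is absorbed, and $X\lesssim\lambda^{-2}$. The deleted trees therefore have total length
\[
\lesssim KX\lesssim\sigma^{-2}(\sigma/\lambda)^{2+1/N}.
\]
By Lemma \ref{sizeG}, we can start from $\lambda\sim\sigma$ and halve repeatedly. The lengths add up geometrically. This proves the lemma for $\theta=1/(2+1/N)$, and $N$ is arbitrary.
\end{proof}

\section{Proof of Theorem \ref{model}}

Put
\[
W=\one_E+\sum_{i\le3:\ p_i<\infty}|f_i|^{p_i},\qquad E'=\{x\in E:MW(x)\le C_1\}.
\]
Since $\|W\|_1\le4$, we have $|E'|\ge1/2$ for a large absolute constant $C_1$.

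Let $w(I)=|I|^{-1}\int W\chi_I$. For $n\in\Z$, let $\cI_n$ be the set of dyadic intervals with $2^{n-1}<w(I)\le2^n$. Let $\bQ_n$ and $\bP_n$ consist of the tri-tiles with interval in $\cI_n$.

We have $MW(x)\gtrsim w(I)\chi_I(x)$ for all $x$. This has two consequences. The union of the intervals in $\cI_n$ has measure $O(2^{-n})$, and $\chi_I\lesssim2^{-n}$ on $E'$ for $I\in\cI_n$. So for $I\in\cI_n$ and $1\le r<\infty$,
\begin{equation}\label{averages}
[f_i]_{I,p_i}\le2^{n\alpha_i}\quad(i=1,2,3),\qquad[f_4]_{I,r}\lesssim2^{n/r}\min\big(1,2^{-n(k-1)/r}\big).
\end{equation}

Choose $0<\theta_i<\min(\frac12,1-\alpha_i)$ for $i=1,2,3$, in such a way that $\theta=\theta_1+\theta_2$ satisfies
\begin{equation}\label{theta}
\tfrac12<\theta<1,\qquad\alpha_1+\alpha_2+\theta>1 .
\end{equation}
This is possible by taking $\theta_1,\theta_2$ near their upper limits. The first condition uses $\alpha_1,\alpha_2<1$ and $\alpha_1+\alpha_2<3/2$, and the second uses $\alpha_1+\alpha_2>0$.

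Let $F_i$ denote the coefficients of $f_i$ on $\bQ_n$ for $i=1,2$, and on any subset of $\bP_n$ for $i=3,4$. By Lemma \ref{energyF}(ii),
\begin{equation}\label{Fi}
F_i^*(t)\lesssim2^{n\alpha_i}(2^nt)^{-\theta_i},\qquad i=1,2,3 .
\end{equation}

\medskip\noindent\emph{Step 1: the inner sum is in $L^2$.}
Let $\bP'\subset\bP$ and $\|g\|_2\le1$. By Lemma \ref{energyF}(i), Lemma \ref{size}(ii) with $s=3/2$, and \eqref{averages},
\[
F_4^*(t)\lesssim\min(s_n,t^{-1/2}),\qquad s_n=2^{2n/3}\min\big(1,2^{-2n(k-1)/3}\big).
\]
Apply Lemma \ref{holder}, using Lemma \ref{energyF}(i) for $g$:
\[
|\langle B_{\bP'\cap\bP_n},g\rangle|\lesssim2^{n(\alpha_3-\theta_3)}\int_0^\infty t^{-\theta_3}\min(s_n,t^{-1/2})\,t^{-1/2}\,dt
\lesssim2^{n(\alpha_3-\theta_3)}s_n^{2\theta_3}.
\]
For $n\le0$ this equals $2^{n(\alpha_3+\theta_3/3)}$. For $n>0$ it decays geometrically if $k$ is large. Hence $\|B_{\bP'}\|_2\lesssim1$.

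\medskip\noindent\emph{Step 2: the full form.}
By \eqref{theta}, we can choose $\rho\in(\alpha_3,1)$ so close to $1$ that
\[
\varepsilon=\alpha_1+\alpha_2-\theta+\rho(2\theta-1)>0 .
\]
Let $1/r_4=\rho-\alpha_3$, and choose $r_3$ with $\alpha_3<1/r_3<1-1/r_4$. By Step 1 and \eqref{averages}, the assumptions \eqref{assume} hold for $\bQ_n$ and $\bP$, with $\sigma$ a constant multiple of
\[
\sigma_n=2^{n\rho}\min\big(1,2^{-n(k-1)/r_4}\big).
\]
Take $\theta_0\in(1-\theta,\frac12)$. Lemma \ref{holder}, \eqref{Fi} and Lemma \ref{energyG} give
\[
|\Lambda_{\bQ_n,\bP}|\lesssim2^{n(\alpha_1+\alpha_2-\theta)}\int_0^\infty t^{-\theta}\,\sigma_n\min\big(1,(\sigma_n^2t)^{-\theta_0}\big)\,dt
\lesssim2^{n(\alpha_1+\alpha_2-\theta)}\sigma_n^{2\theta-1}.
\]
For $n\le0$ this equals $2^{n\varepsilon}$. For $n>0$ it decays geometrically if $k$ is large. The exponents $\theta_i,\rho,r_3,r_4$ were chosen independently of $k$, so we can fix $k$ to suit both steps. Summing over $n$ proves Theorem \ref{model}, and with it Theorem \ref{main}. \qed

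\begin{thebibliography}{99}

\bibitem{BBL} C. Benea, F. Bernicot and V. Lie, \emph{On a hybrid trilinear Hilbert transform}, arXiv:2611.02167.

\bibitem{BM} C. Benea and C. Muscalu, \emph{Multiple vector-valued inequalities via the helicoidal method}, Anal. PDE 9 (2016), 1931--1988.

\bibitem{CM} R. Coifman and Y. Meyer, \emph{Au del\`a des op\'erateurs pseudo-diff\'erentiels}, Ast\'erisque 57 (1978).

\bibitem{DO} F. Di Plinio and Y. Ou, \emph{A modulation invariant Carleson embedding theorem outside local $L^2$}, J. Anal. Math. 135 (2018), 675--711.

\bibitem{DT} Y. Do and C. Thiele, \emph{$L^p$ theory for outer measures and two themes of Lennart Carleson united}, Bull. Amer. Math. Soc. 52 (2015), 249--296.

\bibitem{F} C. Fefferman, \emph{Pointwise convergence of Fourier series}, Ann. of Math. 98 (1973), 551--571.

\bibitem{GN} J. Gilbert and A. Nahmod, \emph{Bilinear operators with non-smooth symbol, I}, J. Fourier Anal. Appl. 7 (2001), 435--467.

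\bibitem{J} J. Jung, \emph{Iterated trilinear Fourier integrals with arbitrary symbols}, arXiv:1311.1574.

\bibitem{LT1} M. Lacey and C. Thiele, \emph{$L^p$ estimates on the bilinear Hilbert transform for $2<p<\infty$}, Ann. of Math. 146 (1997), 693--724.

\bibitem{LT2} M. Lacey and C. Thiele, \emph{On Calder\'on's conjecture}, Ann. of Math. 149 (1999), 475--496.

\bibitem{MTT1} C. Muscalu, T. Tao and C. Thiele, \emph{Multi-linear operators given by singular multipliers}, J. Amer. Math. Soc. 15 (2002), 469--496.

\bibitem{MTT2} C. Muscalu, T. Tao and C. Thiele, \emph{$L^p$ estimates for the biest I. The Walsh case}, Math. Ann. 329 (2004), 401--426.

\bibitem{MTT3} C. Muscalu, T. Tao and C. Thiele, \emph{$L^p$ estimates for the biest II. The Fourier case}, Math. Ann. 329 (2004), 427--461.

\bibitem{MTT4} C. Muscalu, T. Tao and C. Thiele, \emph{Multi-linear multipliers associated to simplexes of arbitrary length}, arXiv:0712.2420.

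\bibitem{S} E. M. Stein, \emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}, Princeton University Press, 1993.

\end{thebibliography}

\end{document}
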